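\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{The edge-width of directed tangle tree-decompositions,\\ with an application to edge cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giannopoulou, Kawarabayashi, Kreutzer and Kwon gave a directed version of the tangle tree theorem: the tangles that are distinguished by separations of order at most $k$ are displayed by a directed tree-decomposition whose guards have at most $k^2+2k$ vertices. We show that the right bound is linear. Guards of size $3k-1$ suffice for tangles of order at least $3k$, and guards of size $2k$ suffice for tangles of order at least $2k^2+k$. For every $k$, guards of size $2k-1$ can be necessary, however large the order of the tangles. For a labelled version of the decomposition, which needs no assumption on the order, $2k-1$ is the exact answer.

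For tangles of order greater than $4k$ the decompositions can be computed in time $2^{O(k)}n^{O(1)}$. As an application, we improve the bound in the Potato Theorem of Bria\'nski, Hatzel, Okrasa and Pilipczuk from $2^{O(k^2)}$ to $2k-3$.
\end{abstract}

\section{Introduction}

\subsection{Tangles and tree-decompositions}

A tangle locates a highly connected region of a graph by saying, for each separation of small order, on which side the region lies. Robertson and Seymour \cite{RS} proved that one tree-decomposition distinguishes all maximal tangles of a graph. Nothing is lost in this theorem: two tangles that can be distinguished by a separation of order $k$ are distinguished by an edge of the tree of adhesion at most $k$.

Directed separations cannot always be uncrossed, so a loss is to be expected in digraphs. In a directed tree-decomposition \cite{JRST}, the vertices below an edge $e$ of the tree are cut off from the rest by a set $\omega(e)$, the \emph{guard} of $e$. The largest size of a guard is the \emph{edge-width}. Giannopoulou, Kawarabayashi, Kreutzer and Kwon introduced directed tangles. For the tangles distinguished by separations of order at most $k$ they obtained a decomposition of edge-width at most $k^2+2k$ \cite[Theorem 7.2]{GKKK}, which they compute in time $n^{O(k)}$ for tangles of order at least $3k$. We know of no later improvement, and the quadratic bound is the one quoted in \cite{BHOP}.

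\subsection{From quadratic to linear edge-width}

A tangle of order greater than $|S|$ singles out one strong component of $G-S$, its \emph{home}. An edge $e$ \emph{distinguishes} two tangles if both have a home in $G-\omega(e)$ and exactly one of these homes lies below $e$. Our main result treats all $k$ at once, as the undirected theorem does.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$. Every digraph has a directed tree-decomposition with the following property, for every $k\ge1$. If two tangles of order at least $(1+2/\eps)k$ are distinguished by a separation of order at most $k$, then they are distinguished by an edge whose guard has fewer than $(2+\eps)k$ vertices.
\end{theorem}

For a fixed $k$ we may contract all edges with larger guards. Taking $\eps=1$ gives edge-width $3k-1$ for the tangles of order at least $3k$. Taking $\eps=1/k$ gives edge-width $2k$ for the tangles of order at least $2k^2+k$. This is at most one more than the optimum.

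\begin{theorem}\label{thm:lower}
For all $k\ge1$ and $\theta$ there is a digraph with a set of tangles of order at least $\theta$, pairwise distinguished by separations of order $k$, such that every directed tree-decomposition distinguishing them has edge-width at least $2k-1$. This also holds for relaxed decompositions (Definition~\ref{def:dtd}).
\end{theorem}

Tangles whose order is barely above $k$ have no homes with respect to such guards. In \cite{GKKK} they are handled by assigning them to the nodes of the tree and labelling the edges with separations of minimum order. We call our version of this a \emph{tangle tree-decomposition}. It is defined in Definition~\ref{def:labelled}, and Remark~\ref{rem:compare} lists the differences from \cite{GKKK}. Here we obtain the exact bound.

\begin{theorem}\label{thm:exact}
Let $k\ge1$. Every non-empty set of tangles of order $k+1$ in a digraph has a tangle tree-decomposition of edge-width at most $2k-1$, and this is best possible for every $k$. It also has one of edge-width at most $3k-1$ in which the guard of each edge contains the separator of its label.
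\end{theorem}

We leave open whether edge-width $2k-1$ suffices in the sense of Theorem~\ref{thm:main} for all tangles of order at least $2k$. It does for tangles induced by cliques (Remark~\ref{rem:blocks}).

For tangles of order greater than $4k$, all these decompositions can be found in time $2^{O(k)}n^{O(1)}$ from $G$ and $k$ alone; see Theorem~\ref{thm:alg}.

\subsection{Application to edge cuts}

Let $\lambda(u,v)$ be the largest $\ell$ such that there are $\ell$ edge-disjoint paths from $u$ to $v$ and also $\ell$ edge-disjoint paths from $v$ to $u$. The values of $\lambda$ can be represented by a weighted tree \cite{Sch}. In contrast to the trees of Gomory and Hu \cite{GH}, the cuts of this tree cannot in general be chosen to be minimum cuts \cite{Ben}.

Following Bria\'nski, Hatzel, Okrasa and Pilipczuk \cite{BHOP}, the \emph{porosity} of a bipartition of $V(G)$ is the least number of edges hitting all directed cycles that visit both parts. Their Potato Theorem \cite[Theorem 1.3]{BHOP} partitions $V(G)$ into bags indexed by a tree, such that $\lambda(u,v)\ge k$ inside each bag and each edge of the tree induces a bipartition of porosity $2^{O(k^2)}$. Our decomposition gives the following.

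\begin{theorem}\label{thm:edge}
For every digraph $G$ one can compute in polynomial time a tree on $V(G)$ with edge weights $w$ such that
\begin{enumerate}
\item $\lambda(u,v)$ is the least weight on the path between $u$ and $v$, for all $u\ne v$, and
\item each edge $e$ induces a bipartition of porosity at most $\max\{0,2w(e)-1\}$.
\end{enumerate}
\end{theorem}

Contracting the edges of weight at least $k$ yields the Potato Theorem with porosity $2k-3$, for every $k\ge2$.

Here is an outline of the main proof, which uses no result of \cite{GKKK}. We sort $m$ tangles by a binary decision tree with $m-1$ separations, the ancestor tree of Cheng and Hu \cite{CH}. These separations may cross, and together they cut the digraph into cells. The key step is to guard the cells at all $m$ leaves while using each vertex of each separator at most twice. Some leaf therefore has a guard of size less than $2k$. We record its cells, delete the leaf and one separation, and repeat. Since cells only grow in this process, the recorded sets are nested or disjoint.

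Sections~\ref{sec:prelim}--\ref{sec:tangles} introduce decompositions, separations and tangles. Section~\ref{sec:trees} contains the counting argument, and Section~\ref{sec:dec} derives the upper bounds. The lower bound is proved in Section~\ref{sec:lower}, the algorithm is given in Section~\ref{sec:alg}, and Section~\ref{sec:edge} treats edge cuts.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a finite digraph with vertex set $V=\{v_1,\dots,v_n\}$. Walks are directed. A \emph{component} is the vertex set of a strong component. A \emph{clique} is a set of vertices any two of which are joined in both directions. A family of sets is \emph{laminar} if any two members are nested or disjoint.

\begin{definition}\label{def:dtd}
Let $L$ be a rooted tree, let $(\beta(t))_{t\in V(L)}$ be a partition of $V$ into possibly empty \emph{bags}, and let $\omega\colon E(L)\to2^V$. Write $D_e$ for the union of the bags below the edge $e$.
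\begin{enumerate}
\item $(L,\beta,\omega)$ is a \emph{directed tree-decomposition} if each $D_e$ is a component of $G-\omega(e)$.
\item It is a \emph{relaxed} directed tree-decomposition if each $D_e$ is disjoint from $\omega(e)$, and every walk in $G-\omega(e)$ with both ends in $D_e$ stays in $D_e$.
\end{enumerate}
Its \emph{edge-width} is the maximum of $|\omega(e)|$ over all edges $e$.
\end{definition}

The first notion is that of \cite[Definition 2.2]{GKKK}. It implies the second, which is the original condition of \cite{JRST}. In both cases $D_e$ is a union of components of $G-\omega(e)$. Contracting an edge of $L$ and merging its two bags changes none of the other sets $D_e$.

\section{Directed Separations}\label{sec:sep}

It is convenient to write separations as sign vectors.

\begin{definition}
A \emph{separation} is a map $X\colon V\to\{-1,0,+1\}$ such that no edge $(u,v)$ has $X(u)=-1$ and $X(v)=+1$. The preimages $X^-$ and $X^+$ of $-1$ and $+1$ are its \emph{sides}. The preimage $X^0$ of $0$ is its \emph{separator}, and $|X|:=|X^0|$ is its \emph{order}.
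\end{definition}

The corresponding directed separation of \cite{GKKK} is $(X^+\cup X^0,X^0\cup X^-)$. Note that our sides exclude the separator. A walk in $G-X^0$ with both ends in one side stays in that side. In particular, a strongly connected set that avoids $X^0$ lies in one side.

The pointwise minimum $X\wedge Y$ and the pointwise maximum $X\vee Y$ of two separations are again separations. We break ties by a standard perturbation. The \emph{weight} of $X$ is
\[
\mu(X):=|X|+\sum_{i=1}^n3^{-i}X(v_i).
\]
The sum has absolute value less than $1/2$ and determines $X$. Hence distinct separations have distinct weights, and $\mu(X)\le\mu(Y)$ implies $|X|\le|Y|$. Comparing the contributions of each vertex gives
\begin{equation}\label{eq:mod}
\mu(X\wedge Y)+\mu(X\vee Y)=\mu(X)+\mu(Y).
\end{equation}

\section{Tangles}\label{sec:tangles}

The next definition is that of \cite{GKKK}, after taking complements.

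\begin{definition}
A \emph{tangle} $T$ of \emph{order} $\theta$ assigns a sign $T(X)\in\{-1,+1\}$ to every separation $X$ of order less than $\theta$, so that any three of the \emph{big sides} $X^{T(X)}$, not necessarily distinct, have a common vertex. A separation $X$ \emph{distinguishes} $T$ and $T'$ if $T(X)$ and $T'(X)$ are defined and different. A tangle \emph{extends} $T$ if it extends $T$ as a map.
\end{definition}

Distinct maximal tangles are distinguishable, and so are distinct tangles of the same order. Evaluating at a common vertex of three big sides shows that
\begin{equation}\label{eq:minmax}
T(X\wedge Y)=\min\{T(X),T(Y)\}\quad\text{and}\quad T(X\vee Y)=\max\{T(X),T(Y)\},
\end{equation}
each identity holding whenever its three terms are defined.

The following lemma is a form of the correspondence between tangles and brambles in \cite[Section 5]{GKKK}.

\begin{lemma}\label{lem:home}
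Let $T$ be a tangle of order greater than $|S|$. Exactly one component of $G-S$ meets every big side of $T$. It is the intersection of the big sides of two separations with separator $S$.
\end{lemma}

\begin{proof}
Number the components $C_1,\dots,C_p$ of $G-S$ so that no edge goes from a later to an earlier one. For $0\le i\le p$, let $X_i$ be the separation with $X_i^0=S$ and $X_i^+=C_1\cup\dots\cup C_i$. Big sides are non-empty, so $T(X_0)=-1$ and $T(X_p)=+1$. Choose $i$ with $T(X_{i-1})=-1$ and $T(X_i)=+1$. These two big sides intersect in $C_i$, so $C_i$ meets every big side. No other component meets both of them.
\end{proof}

This component is the \emph{home} $H_T(S)$. We use two immediate consequences without further mention.
\begin{itemize}
\item If $T(X)$ is defined and $H_T(S)$ avoids $X^0$, then $H_T(S)$ lies in the big side of $X$.
\item If $H_T(S')$ is defined and $H_T(S)$ avoids $S'$, then $H_T(S)\subseteq H_T(S')$.
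\end{itemize}

\begin{definition}
Let $e$ be an edge of a relaxed directed tree-decomposition. A tangle $T$ of order greater than $|\omega(e)|$ \emph{lives below} $e$ if $H_T(\omega(e))\subseteq D_e$. The edge $e$ \emph{distinguishes} two tangles if both have order greater than $|\omega(e)|$ and exactly one lives below $e$. The decomposition \emph{distinguishes} a set of tangles if every two of them are distinguished by some edge.
\end{definition}

\section{Separation Trees}\label{sec:trees}

In this section we study decision trees whose queries are separations. Such trees appear for minimum cuts in \cite{CH}, and for tangles of abstract separation systems in \cite{BD}.

\begin{definition}
A \emph{separation tree} $A$ is a rooted tree in which each inner node $u$ carries a separation $X_u$ and has exactly two children $u^+$ and $u^-$. The \emph{sides of a node} $t$ are the sets $X_u^\sigma$ for which $u^\sigma$ lies on the path from the root to $t$. Their intersection is the \emph{region} $R_t$, and the region of the root is $V$. A tangle \emph{leads to} $t$ if it has $T(X_u)=\sigma$ for all these $u^\sigma$. We put
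\[
Z(A):=\bigcup_uX_u^0,\qquad \|A\|:=\sum_u|X_u|,
\]
where $u$ ranges over the inner nodes.
\end{definition}

\subsection{Guarding the Leaves}

The next lemma is the core of the paper. It makes no assumption on how the separations cross. It provides two guards for each leaf. The smaller one cuts off the region, and the larger one certifies that a tangle lives there.

\begin{lemma}\label{lem:guards}
Let $A$ be a separation tree and $Z=Z(A)$. In polynomial time one can find sets $\omega_t\subseteq\omega_t^*\subseteq Z$, for all leaves $t$, with the following properties.
\begin{enumerate}
\item[(i)] Every walk in $G-\omega_t$ with both ends in $R_t$ lies in $R_t\setminus Z$.
\item[(ii)] The set $\omega_t^*$ contains the separator at the parent of $t$. If a tangle $T$ of order greater than $|\omega_t^*|$ leads to $t$, then $H_T(\omega_t^*)\subseteq H_T(\omega_t)\subseteq R_t\setminus Z$.
\item[(iii)] $\sum_t|\omega_t|\le2\|A\|$ and $\sum_t|\omega_t^*|\le3\|A\|$.
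\end{enumerate}
\end{lemma}

\begin{proof}
For every node $u$ we construct a partition of $V$ into four sets $P_u,R_u,Q_u,W_u$, where $R_u$ is the region of $u$, such that
\begin{equation}\label{eq:inv}
\text{no edge goes from $R_u\cup Q_u$ to $P_u$, and no edge goes from $Q_u$ to $R_u$.}
\end{equation}
We also construct a set $S_u$ with $W_u\subseteq S_u\subseteq Z$. At the root, all these sets except the region are empty. Let $u$ be an inner node with sets $P,R,Q,W,S$ and separation $X$. Its children receive the following sets.
\[
\begin{array}{c|c|c}
 & u^- & u^+\\ \hline
P & P\cup X^+ & P\cap X^+\\
R & R\cap X^- & R\cap X^+\\
Q & Q\cap X^- & Q\cup X^-\\
W & (W\cap X^-)\cup(X^0\setminus P) & (W\cap X^+)\cup(X^0\setminus Q)\\
S & (S\cap X^-)\cup X^0 & (S\cap X^+)\cup X^0
\end{array}
\]
The last row is the usual way of updating a guard, as in \cite{JRST}. In each column the first four sets partition $V$. Condition \eqref{eq:inv} is inherited because no edge goes from $X^-$ to $X^+$. For a leaf $t$ let
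\[
\omega_t:=W_t\cup(Z\cap R_t),\qquad\omega_t^*:=S_t\cup(Z\cap R_t).
\]

(i) By \eqref{eq:inv}, a walk in $G-W_t$ that starts in $R_t$ never enters $P_t$, and it cannot leave $Q_t$ once it has entered it. So if it ends in $R_t$, it lies in $R_t$. If it also avoids $Z\cap R_t$, it lies in $R_t\setminus Z$.

(ii) The first statement is clear. Let $H=H_T(\omega_t^*)$, so that $H$ avoids $S_t$. Suppose that $H$ avoids $S_{u^\sigma}$ for a node $u^\sigma$ on the path to $t$. Then $H$ avoids $X_u^0$, so it lies in the big side $X_u^\sigma$, and therefore it avoids $S_u$. Moving up from $t$, we find that $H$ lies in every side of $t$, that is, $H\subseteq R_t$. The component $H_T(\omega_t)$ contains $H$, so it lies in $R_t\setminus Z$ by (i).

(iii) At an inner node $u$ we have
\[
|W_{u^-}|+|W_{u^+}|=|W\setminus X^0|+|X^0\setminus P|+|X^0\setminus Q|=|W|+|X|+|X^0\cap R|
\]
and $|S_{u^-}|+|S_{u^+}|\le|S|+2|X|$. Summing over the inner nodes $u$ gives, for the leaves $t$,
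\[
\sum_t|W_t|=\|A\|+\sum_u|X_u^0\cap R_u|,\qquad\sum_t|S_t|\le2\|A\|.
\]
Each $R_u$ is the disjoint union of $R_{u^-}$, $R_{u^+}$ and $X_u^0\cap R_u$. Hence the sets $X_u^0\cap R_u$ and the sets $Z\cap R_t$ together partition $Z$. It follows that $\sum_t|\omega_t|\le\|A\|+|Z|$ and $\sum_t|\omega_t^*|\le2\|A\|+|Z|$. Finally, $|Z|\le\|A\|$.
\end{proof}

A separation tree is \emph{monotone} if the orders $|X_u|$ do not decrease along any path from the root. For a leaf $t$, let $k_t$ be the order of the separation at its parent.

\begin{lemma}\label{lem:cheap}
Let $0\le\eps\le1$, and let $A$ be a monotone separation tree with at least two leaves. There is a leaf $t$ such that either $\omega_t^*=\emptyset$, or both $|\omega_t|<(2+\eps)k_t$ and $\eps|\omega_t^*|<(2+\eps)k_t$.
\end{lemma}

\begin{proof}
If $\|A\|=0$, every $\omega_t^*$ is empty. Assume that $\|A\|>0$. Let $r$ be the root, and write $p(u)$ for the parent of $u$. Every inner node is the parent of two nodes, so
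\[
\sum_tk_t-\|A\|=|X_r|+\sum_{u\ne r\text{ inner}}\bigl(|X_u|-|X_{p(u)}|\bigr).
\]
The terms on the right are non-negative and not all zero. By Lemma~\ref{lem:guards}(iii),
\[
\sum_t\bigl((1-\eps)|\omega_t|+\eps|\omega_t^*|\bigr)\le(2+\eps)\|A\|<(2+\eps)\sum_tk_t.
\]
So some leaf satisfies $(1-\eps)|\omega_t|+\eps|\omega_t^*|<(2+\eps)k_t$. The left-hand side is at least $|\omega_t|$ and at least $\eps|\omega_t^*|$.
\end{proof}

To \emph{prune} a leaf $t$, delete $t$ and its parent, and put the sibling of $t$ in the place of the parent. Among the surviving nodes, pruning preserves which nodes lie below which, and on which side. So it preserves monotonicity, and a tangle that leads to a surviving leaf continues to do so.

\subsection{The Tree of a Set of Tangles}

Let $\TT$ be a non-empty set of pairwise distinguishable tangles. Following \cite{CH}, we define a separation tree $A(\TT)$ together with a set $\TT_u\subseteq\TT$ for each node $u$. The root receives $\TT$. If $|\TT_u|=1$, then $u$ is a leaf. Otherwise, $X_u$ is the separation of least weight that distinguishes two tangles in $\TT_u$. Every $T\in\TT_u$ is distinguished from another member of $\TT_u$ by a separation of order at least $|X_u|$, so $T(X_u)$ is defined. We put $\TT_{u^\sigma}:=\{T\in\TT_u:T(X_u)=\sigma\}$.

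The tree $A(\TT)$ is monotone, and its leaves correspond to the tangles in $\TT$. If $u$ is the lowest common ancestor of the leaves of $T\ne T'$, then $X_u$ distinguishes $T$ and $T'$ and has minimum order among all separations that do so.

The next lemma is a variant of the uncrossing argument in \cite[Section 6.2]{GKKK}. We need it only for labelled decompositions.

\begin{lemma}\label{lem:nosplit}
Suppose that all tangles in $\TT$ have order $k+1$. Let $a$ be a node of $A(\TT)$, and let $v$ be an inner node outside the subtree rooted at $a$. Then all tangles in $\TT_a$ agree on $X_v$.
\end{lemma}

\begin{proof}
This is clear if $v$ is an ancestor of $a$. Otherwise let $w$ be the lowest common ancestor of $a$ and $v$, and put $X=X_v$ and $Y=X_w$. Assume that $v$ is in the subtree of $w^+$ and $a$ in that of $w^-$. In the other case, exchange $\wedge$ and $\vee$ below. Suppose that $X$ distinguishes two tangles in $\TT_a$.

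By \eqref{eq:minmax}, either $X\wedge Y$ has order greater than $k$, or it distinguishes the same pairs in $\TT_v$ as $X$. In both cases $\mu(X\wedge Y)\ge\mu(X)$. Likewise, either $X\vee Y$ has order greater than $k$, or it distinguishes two tangles in $\TT_a\subseteq\TT_w$, which $Y$ does not distinguish. In both cases $\mu(X\vee Y)>\mu(Y)$. This contradicts \eqref{eq:mod}.
\end{proof}

\section{From Separation Trees to Tree-Decompositions}\label{sec:dec}

Fix $0\le\eps\le1$ and a set $\TT$ of $m\ge1$ pairwise distinguishable tangles. Let $A_m=A=A(\TT)$. For $i=m,\dots,2$, choose a leaf $t_i$ of $A_i$ by Lemma~\ref{lem:cheap}, and prune it to obtain $A_{i-1}$. Let $t_1$ be the only node of $A_1$, and let $T_i$ be the tangle at $t_i$.

For $i\ge2$ we use the following notation.
\begin{itemize}
\item $u_i$ is the parent of $t_i$ in $A_i$, and $X_i:=X_{u_i}$.
\item $a_i$ is the child of $u_i$ in the original tree $A$ whose subtree contains $t_i$.
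\item $R_i$, $\omega_i$ and $\omega_i^*$ are the region and the guards of $t_i$, computed in $A_i$.
\item $Z_i:=Z(A_i)=X_2^0\cup\dots\cup X_i^0$.
\end{itemize}
Every inner node of $A$ is $u_i$ for exactly one $i$. By the choice of $t_i$,
\begin{equation}\label{eq:size}
\omega_i^*=\emptyset,\qquad\text{or}\qquad|\omega_i|<(2+\eps)|X_i|\ \text{ and }\ \eps|\omega_i^*|<(2+\eps)|X_i|.
\end{equation}
The leaf $t_i$ is the only node of $A_i$ in the subtree of $A$ at $a_i$. Its proper ancestors in $A_i$ are thus proper ancestors of $a_i$ in $A$, and so
\begin{equation}\label{eq:lead}
\text{every tangle in $\TT_{a_i}$ leads to $t_i$ in $A_i$.}
\end{equation}

\subsection{Distinguishing Tangles by Their Homes}

\begin{theorem}\label{thm:homes}
If $\eps>0$, then $G$ has a directed tree-decomposition with the following property, for every $k\ge1$. Let $T,T'\in\TT$ be distinguished by a separation of order at most $k$, and let $\hat T,\hat T'$ be tangles of order at least $(1+2/\eps)k$ extending them. Then some edge $e$ with $|\omega(e)|<(2+\eps)k$ distinguishes $\hat T$ and $\hat T'$.
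\end{theorem}

\begin{proof}
The nodes of the tree are a root $(1,V)$ and all pairs $(i,C)$ such that $i\ge2$ and $C$ is a component of $G-\omega_i$ contained in $R_i$. Such a set $C$ avoids $Z_i$ by Lemma~\ref{lem:guards}(i). As $\omega_i\subseteq Z_i$, it is a component of $G-Z_i$. Since $Z_j\subseteq Z_i$ for $j\le i$, any two nodes $(j,C')$ and $(i,C)$ with $j\le i$ satisfy $C\subseteq C'$ or $C\cap C'=\emptyset$.

Let the parent of $(i,C)$ be the node $(j,C')$ with $j<i$, $C\subseteq C'$ and $j$ largest. Give the edge between them the guard $\omega_i$. Distinct children of a node then have disjoint sets. Let the bag of $(i,C)$ be $C$ minus the sets of its children. The union of the bags in the subtree at $(i,C)$ is $C$, so this is a directed tree-decomposition.

Let $u_i$ be the lowest common ancestor in $A$ of the leaves of $T$ and $T'$, where $T\in\TT_{a_i}$, say. Then $|X_i|\le k$. By \eqref{eq:size}, we have $|\omega_i|<(2+\eps)k$, and both $\hat T$ and $\hat T'$ have order greater than $|\omega_i^*|$. By \eqref{eq:lead} and Lemma~\ref{lem:guards}(ii), the home $C=H_{\hat T}(\omega_i)$ lies in $R_i$. Thus $(i,C)$ is a node, and $\hat T$ lives below the edge entering it. The home of $\hat T'$ meets the big side of $X_i$ for $T'$, which is disjoint from $R_i$. So $\hat T'$ does not live below that edge.
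\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:homes} to the set of maximal tangles. Every tangle extends to a maximal one, and the two have the same homes wherever both are defined.
\end{proof}

\begin{remark}\label{rem:blocks}
For $\eps=0$, the same proof gives a guard of size at most $2k-1$ whenever each of $\hat T$ and $\hat T'$ has order at least $2k$ and has $2k$ vertices that lie in none of its small (that is, not big) sides. Indeed, by the table in Lemma~\ref{lem:guards}, these vertices for $\hat T$ all lie in $R_i\cup\omega_i$. One of them is outside $\omega_i$, and it belongs to $H_{\hat T}(\omega_i)$ by Lemma~\ref{lem:home}. So this home lies in $R_i$, by Lemma~\ref{lem:guards}(i).
\end{remark}

\subsection{Labelled Decompositions}

\begin{definition}\label{def:labelled}
Let $\TT$ be a non-empty set of tangles of order $k+1$. A \emph{tangle tree-decomposition} for $\TT$ is a relaxed directed tree-decomposition $(L,\beta,\omega)$ with $V(L)=\TT$, in which each edge $e$ is labelled by a separation $\gamma(e)$ of order at most $k$, such that the following hold.
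\begin{enumerate}
\item[(T1)] For distinct $T,T'\in\TT$, one of the labels of least order on the path between them distinguishes $T$ and $T'$, and no separation of smaller order does.
\item[(T2)] The bag $\beta(T)$ contains every vertex that lies in the big side, for $T$, of every label.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:compare}
This differs from \cite[Definition 7.1]{GKKK} in three conditions. First, there the guard must contain the separator of the label; we obtain this with edge-width $3k-1$. Second, if several labels on a path tie for the least order, then all of them must distinguish its ends there, whereas (T1) asks for one. Third, we add (T2), which places each tangle at its own node. Without such a condition, one could put all of $V$ into the root bag of a relaxed decomposition.

In \cite{GKKK} the labelled tree may also be prescribed. With (T2) this is impossible at bounded edge-width. Take large cliques $K,K'$ sharing two vertices, and $p$ further large cliques, each attached at its own vertex of $K\setminus K'$. The star centred at $K'$ is a valid tree-labelling of their tangles. But under (T2), the guard of the edge $KK'$ needs at least $p$ vertices.
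\end{remark}

The upper bounds of Theorem~\ref{thm:exact} are the cases $\eps=0$ and $\eps=1$ of the next theorem.

\begin{theorem}\label{thm:labelled}
Let $k\ge1$ and $0\le\eps\le1$. Every non-empty set $\TT$ of tangles of order $k+1$ has a tangle tree-decomposition with the following properties.
\begin{enumerate}
\item[(a)] Each guard $\omega(e)$ is empty or has size less than $(2+\eps)|\gamma(e)|$. It is contained in the union of the separators of the labels.
\item[(b)] If $\eps>0$, then a tangle of order at least $(1+2/\eps)k$ that extends $T\in\TT$ lives below an edge if and only if the node $T$ is below that edge.
\item[(c)] If $\eps=1$, then $\omega(e)$ contains the separator of $\gamma(e)$ for every edge $e$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\CC_i$ be the set of tangles in $\TT$ that agree with $T_i$ on $X_2,\dots,X_i$, and let $D_i$ be the intersection of the big sides of these separations for $T_i$. Thus $\CC_1=\TT$ and $D_1=V$. Every tangle in $\CC_i$ leads to $t_i$ in $A_i$, and $D_i\subseteq R_i\setminus Z_i$ for $i\ge2$.

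Let $j<i$. Then $T_j\notin\CC_i$, since $T_j$ leads to another leaf of $A_i$. If $T_i\in\CC_j$, then $\CC_i\subsetneq\CC_j$ and $D_i\subseteq D_j$. Otherwise $\CC_i\cap\CC_j=\emptyset$ and $D_i\cap D_j=\emptyset$. So the sets $\CC_i$ are distinct and form a laminar family. Let $L$ be its inclusion tree, with the node $\CC_i$ renamed $T_i$. The subtree at $T_i$ consists of exactly the tangles in $\CC_i$.

Let $\beta(T_i)$ be $D_i$ minus the sets $D_c$ of the children $T_c$ of $T_i$. For $i\ge2$, the edge $e_i$ entering $T_i$ receives the label $X_i$. It receives the guard $\omega_i$ if $\eps<1$, and the guard $\omega_i^*$ if $\eps=1$. Then (a) and (c) follow from \eqref{eq:size} and Lemma~\ref{lem:guards}.

\emph{The decomposition is relaxed.} We have $D_{e_i}=D_i$, which is disjoint from $Z_i\supseteq\omega(e_i)$. A walk in $G-\omega(e_i)$ with both ends in $D_i$ avoids $Z_i$, by Lemma~\ref{lem:guards}(i). So it stays in each of the sides that define $D_i$.

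\emph{Condition (T2).} A vertex as in (T2) for $T_i$ lies in $D_i$. For a child $T_c$ we have $T_i\notin\CC_c$, so the vertex is not in $D_c$.

\emph{Condition (T1).} The edge $e_i$ lies on the path between $T$ and $T'$ if and only if $\CC_i$ contains exactly one of them. Let $u_h$ be the lowest common ancestor of their leaves in $A$, so that $X_h$ distinguishes them with minimum order. None of $u_2,\dots,u_h$ lies in the subtree at $a_h$. Hence $\TT_{a_h}\subseteq\CC_h$ by Lemma~\ref{lem:nosplit}. So $\CC_h$ contains one of $T,T'$, and it cannot contain both. Thus $e_h$ is on the path.

Now let $e_i$ be any edge of the path, say with $T\in\CC_i$ and $T'\notin\CC_i$. We must show that $|X_i|\ge|X_h|$. The two tangles disagree on some $X_j$ with $j\le i$. By Lemma~\ref{lem:nosplit}, $u_j$ lies in the subtree of $A$ at $u_h$. On the path of $A_i$ from the root to $u_j$, let $w$ be the first node in this subtree. The earlier nodes of the path are proper ancestors of $u_h$ in $A$, so $T$ leads to $w$ in $A_i$. Since $T$ also leads to $t_i$, the inner node $w$ is $u_i$ or an ancestor of $u_i$. Hence $u_i$ lies in the subtree at $u_h$, and $|X_i|\ge|X_h|$ by monotonicity.

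\emph{Property (b).} Let $\hat T$ be such an extension of $T$. Its order exceeds $|\omega_i^*|$ by \eqref{eq:size}. Put $H=H_{\hat T}(\omega(e_i))$. If $T\in\CC_i$, then $H$ avoids $Z_i$ by Lemma~\ref{lem:guards}(ii). So it lies in the big side of each of $X_2,\dots,X_i$, that is, in $D_i$. If $T\notin\CC_i$, then $H$ meets a big side disjoint from $D_i$, so $H\not\subseteq D_i$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

A clique $K$ of size $N$ induces a tangle of order $\lfloor N/3\rfloor$, in which the big side of $X$ is the side containing $K\setminus X^0$. Its home in $G-S$ is the component containing $K\setminus S$.

Fix $k\ge1$ and $N\ge\max\{3\theta,6k\}$. An \emph{arm} consists of disjoint cliques $K_0,\dots,K_k$ of size $N$ and further disjoint sets $M_1,\dots,M_k$ of size $k$. Choose $U_i\subseteq M_i$ with $|U_i|=i$ for $1\le i<k$, and put $U_0=U_k=\emptyset$. For odd $i\le k$, the edges of \emph{level} $i$ are all edges
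\begin{itemize}
\item from $K_{i-1}$ to $K_i$,
\item from $K_i$ to $M_i\setminus U_i$,
\item from $M_i$ to $K_{i-1}$, and
\item in both directions between $U_i$ and $K_{i+1}$, if $i<k$.
\end{itemize}
For even $i$ with $2\le i\le k$, the edges of level $i$ are the reverses of these. Let $G$ consist of $2k-1$ arms that share $K_0$ and are otherwise disjoint.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In one arm let $B=U_{i-1}\cup\bigcup_{j\ge i}K_j\cup\bigcup_{j>i}M_j$. The only edges between $B$ and its complement are edges of level $i$ and the edges between $K_{i-2}$ and $U_{i-1}$. So for odd $i$ every edge leaving $B$ ends in $M_i$, and for even $i$ every edge entering $B$ starts in $M_i$. Thus $B$ is a side of a separation with separator $M_i$. These separations have order $k$ and distinguish the tangles of all the named cliques.

\emph{Claim. Let $|\omega|<N$. If $\omega$ contains fewer than $k$ vertices of $M_i\cup\dots\cup M_k$ in some arm, then $K_{i-1}\setminus\omega$ and $K_i\setminus\omega$ lie in one component of $G-\omega$.}

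We use downward induction on $i$. Assume that $i$ is odd; for even $i$ reverse all directions. We need a path from $K_i$ to $K_{i-1}$ in $G-\omega$. Pick $x\in M_i\setminus\omega$. If $x\notin U_i$, there is a path of length two through $x$. If $x\in U_i$, then $i<k$, and by induction we can go from $K_i$ to $K_{i+1}$, then to $x$, and then to $K_{i-1}$. This proves the claim.

Suppose that a relaxed decomposition of edge-width at most $2k-2$ distinguishes these tangles. A \emph{piece} with \emph{guard} $\omega(e)$ is a component of $G-\omega(e)$ contained in $D_e$. Equivalently, it is a component of $G[D_e]$. As the sets $D_e$ form a laminar family, so do the pieces. A piece \emph{holds} a clique if it meets it, and then it contains all vertices of the clique outside its guard. Two pieces holding the same clique therefore intersect, and so they are nested. For any two of the named cliques, some piece holds exactly one.

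Call $i\ge1$ \emph{forced} in an arm if some piece holds $K_i$ and avoids $K_{i-1}\cup U_{i-1}$. If $1$ is forced in no arm, then for each arm some piece holds $K_0$ but not $K_1$. The smallest piece holding $K_0$ then holds $K_1$ in no arm. By the claim, its guard has a vertex outside $K_0$ in each of the $2k-1$ arms, which is impossible.

So fix an arm with a forced index, and let $i$ be the largest one. Let $C$ be the smallest piece holding $K_i$, and let $\omega$ be its guard. Then $C$ avoids $K_{i-1}\cup U_{i-1}$. The vertices of $U_{i-1}$ are joined to $K_i$ in both directions, so $U_{i-1}\subseteq\omega$. Each vertex of $M_i\setminus U_i$ forms a directed triangle with any vertex of $K_{i-1}$ and any vertex of $K_i$, so $M_i\setminus U_i\subseteq\omega$. For $i=k$ this gives $|\omega|\ge2k-1$. Hence $i<k$, and we have found $(i-1)+(k-i)=k-1$ vertices of $\omega$.

At most $k-1$ vertices of $\omega$ remain, so $C$ holds $K_{i+1}$ by the claim. Moreover, $C$ avoids $U_i$. Otherwise a vertex of $K_{i-1}\setminus\omega$ would have both an in-neighbour and an out-neighbour in $C$, and so would belong to $C$.

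Let $C'$ be a piece holding exactly one of $K_i$ and $K_{i+1}$. Then $C\not\subseteq C'$, so $C'$ does not hold $K_i$, by the choice of $C$. Thus $C'$ holds $K_{i+1}$ and is contained in $C$. It avoids $K_i\cup U_i$, so $i+1$ is forced. This contradicts the choice of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Only the lower bound remains. Let $\TT$ consist of the tangles of the named cliques, restricted to order $k+1$, and take $N>k|\TT|+6k$. Suppose that $\TT$ has a tangle tree-decomposition of edge-width at most $2k-2$. By (T2), the bag at the node of a clique $K$ contains all but at most $k|\TT|$ vertices of $K$. So it meets $K\setminus\omega(e)$ for every edge $e$. Hence the tangle induced by $K$ lives below $e$ exactly when its node is below $e$. The decomposition therefore distinguishes these tangles, which we have just shown to be impossible.
\end{proof}

\section{Algorithmic Aspects}\label{sec:alg}

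Once $A(\TT)$ is known and the tangles can be evaluated, the constructions of Section~\ref{sec:dec} take polynomial time. It remains to find the tangles and the separations of least weight.

\begin{lemma}\label{lem:mincut}
Given prescribed values $X(v)$ for some vertices $v$, one can find in polynomial time the separation of least weight with these values, if there is one.
\end{lemma}

\begin{proof}
Describe $X$ by the truth values of the statements $X(v)\ge0$ and $X(v)=1$. The constraints say that $X(v)=1$ implies $X(u)\ge0$ for $u=v$ and for every in-neighbour $u$ of $v$. The weight is an affine function of these variables, with coefficients of $O(n)$ bits. This is a minimum weight closure problem, which reduces to a minimum cut \cite{Pic}.
\end{proof}

A \emph{$v$--$Y$ separator} is a set $S\subseteq V\setminus(Y\cup\{v\})$ such that $G-S$ has no path from $v$ to $Y$. Let $B(v,S)$ be the set of vertices reachable from $v$ in $G-S$. We use the enumeration of important separators in the following form.

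\begin{theorem}[Chitnis, Hajiaghayi and Marx \cite{CHM}]\label{thm:imp}
Given $k$, $Y\subseteq V$ and $v\notin Y$, one can list in time $4^kn^{O(1)}$ at most $4^k$ many $v$--$Y$ separators of size at most $k$, with the following property. For every $v$--$Y$ separator $S'$ of size at most $k$, some listed $S$ satisfies $B(v,S')\subseteq B(v,S)$.
\end{theorem}

Call a set $F$ of $4k+1$ vertices \emph{unbreakable} if every separation of order at most $k$ has a side containing at least $3k+1$ vertices of $F$. Any three such sides intersect, so they define a tangle $T_F$ of order $k+1$. The search below follows the recursion of \cite{JRST}. It passes beyond an unbreakable set by means of important separators, as is done for undirected graphs in \cite{CLPPS}. Lemma~\ref{lem:guards} keeps the subproblems disjoint.

\begin{theorem}\label{thm:alg}
Given $G$ and $k\ge1$, one can compute in time $2^{O(k)}n^{O(1)}$ a set $\TT$ of at most $n$ tangles of the form $T_F$, such that every tangle of order greater than $4k$ extends a member of $\TT$. If $\TT\ne\emptyset$, the decompositions of Theorems~\ref{thm:homes} and~\ref{thm:labelled} for $\TT$ can be computed within the same time, for $\eps=1/k$ or any fixed rational $\eps$.
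\end{theorem}

\begin{proof}
If $n\le4k$, there is no tangle of order greater than $4k$, so let $n>4k$. A \emph{task} is a pair $(C,S)$ such that $|S|\le4k$ and $C$ is a component of $G-S$. A tangle $T$ of order greater than $4k$ \emph{belongs} to this task if $H_T(S)=C$. We start with the tasks $(C,\emptyset)$ for all components $C$ of $G$.

To process $(C,S)$, extend $S$ to a set $F$ of $4k+1$ vertices that meets $C$. We shall create new tasks whose components are pairwise disjoint subsets of $C\setminus F$, and possibly output $T_F$. Every tangle $T$ belonging to $(C,S)$ will extend the output or belong to a new task. Then at most $n$ tasks arise in total, and the output is as required.

We test whether $F$ is unbreakable by applying Lemma~\ref{lem:mincut} to all $3^{4k+1}$ sign patterns on $F$.

\emph{Case 1: some separation $X$ of order at most $k$ has at most $3k$ vertices of $F$ in each side.} For each sign $\sigma$ let $S^\sigma=X^0\cup(F\cap X^\sigma)$. Create a task for every component of $G-S^\sigma$ contained in $C\cap X^\sigma$. For $\sigma=T(X)$, the home $H_T(S^\sigma)$ lies in $X^\sigma$. So it avoids $F\supseteq S$, and hence lies in $C$. Thus $T$ belongs to a new task.

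\emph{Case 2: $F$ is unbreakable.} Output $T_F$. Apply Theorem~\ref{thm:imp} to all $Y\subseteq F$ of size $3k+1$ and all $v\notin Y$, both in $G$ and in its reverse. Let $B_1,\dots,B_p$ be the resulting sets of reachable vertices, so that $p\le2^{O(k)}n$. Each $B_j$ is a side of a separation of order at most $k$, and $|B_j\cap F|\le k$.

If $T$ does not extend $T_F$, then some $B_j$ is big for $T$. To see this, let $X$ distinguish the two tangles, say with $T(X)=-1$; for the other sign use the reverse digraph. Choose $Y\subseteq F\cap X^+$ of size $3k+1$, and choose $v\in H_T(X^0)\subseteq X^-$. Then $X^0$ is a $v$--$Y$ separator, so some $B_j$ contains $H_T(X^0)$. The side opposite to $B_j$ misses this home, so $B_j$ is big.

Form a separation tree whose inner nodes lie on a path and carry these $p$ separations. The $j$th inner node has a leaf $\ell_j$ on the side $B_j$, and there is one further leaf at the end of the path. Every $T$ that does not extend $T_F$ leads to some $\ell_j$.

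While $q\ge1$ of the leaves $\ell_j$ remain, the tree has $q$ inner nodes. By Lemma~\ref{lem:guards}(iii), one of these leaves has $|\omega^*_{\ell_j}|\le3k$. Put $S'=\omega^*_{\ell_j}\cup(F\cap B_j)$. Collect all tasks $(C',S')$ with $C'\subseteq C\cap R_{\ell_j}$, prune $\ell_j$, and repeat.

If $T$ leads to $\ell_j$, then $H_T(S')\subseteq R_{\ell_j}\subseteq B_j$ by Lemma~\ref{lem:guards}(ii). So this home avoids $F$, lies in $C$, and is collected. Let $Z$ be the union of the separators in the current tree. Each collected set $C'$ avoids $Z\cup F\supseteq S'$, and so it is a component of $G-(Z\cup F)$. As $Z$ only shrinks, the collected sets form a laminar family. Keep one task for each maximal set. A set containing a home of $T$ meets every big side of $T$, so $T$ belongs to one of the tasks kept. This completes Case 2.

Finally, for two output tangles $T_F$ and $T_{F'}$, apply Lemma~\ref{lem:mincut} to all sign patterns on $F\cup F'$. This decides whether they are equal, and otherwise finds the separation of least weight distinguishing them. These separations determine $A(\TT)$.
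\end{proof}

\section{Decomposing Along Edge Cuts}\label{sec:edge}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Parallel edges are allowed. Let $k=|E(G)|+1$. Build a digraph $G'$ with a clique $K_v$ of size $3k+3$ for each $v\in V$, and a vertex $x_f$ for each edge $f=(u,v)$. Add all edges from $K_u$ to $x_f$ and from $x_f$ to $K_v$. Let $T_v$ be the tangle of order $k+1$ induced by $K_v$.

Let $X$ be a separation of $G'$ of order at most $k$, and put $B=\{v:T_v(X)=-1\}$. Then $x_f\in X^0$ for every edge $f$ leaving $B$. Conversely, for any $B\subseteq V$, the vertices $x_f$ with $f$ leaving $B$ form a separator: give the cliques of $B$ the sign $-1$, give the other cliques the sign $+1$, and give each remaining $x_f$ the sign of its head. By Menger's theorem, the minimum order of a separation distinguishing $T_u$ and $T_v$ is therefore $\lambda(u,v)$, and the separator of every such minimum separation consists only of vertices $x_f$. In particular, Lemma~\ref{lem:mincut} finds the one of least weight in polynomial time, by prescribing opposite signs on $K_u$ and $K_v$ in both ways.

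Apply Theorem~\ref{thm:labelled} with $\eps=0$. Identify $T_v$ with $v$, and put $w(e)=|\gamma(e)|$. The first assertion is (T1). By (T1) each label is a minimum separation for the ends of its edge, so its separator avoids the cliques. Hence $K_v\subseteq\beta(T_v)$ by (T2), and all guards consist of vertices $x_f$ by (a).

A cycle of $G$ that visits both parts of the bipartition induced by $e$ lifts to a cycle of $G'$ that meets both $D_e$ and its complement. This cycle meets $\omega(e)$. So the edges $f$ with $x_f\in\omega(e)$ hit all such cycles, and by (a) there are at most $\max\{0,2w(e)-1\}$ of them.
\end{proof}

\end{document}
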